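\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\KK}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\CBr}{\mathsf{CBr}}
\newcommand{\Tpoly}{T_{\rm poly}}
\newcommand{\Dpoly}{D_{\rm poly}}
\newcommand{\TDpoly}{\tilde D_{\rm poly}}
\newcommand{\Xtop}{\Xi^{\rm top}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Tot}{Tot}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}

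\begin{document}

\title{Functorial BV Formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homotopy Batalin-Vilkovisky (BV) algebra of multidifferential operators of a projective dg Lie-Rinehart algebra with a divergence is formal, through a functorial zig-zag defined over $\mathbb Q$. This extends Campos' BV Formality Theorem from oriented smooth manifolds to Calabi-Yau varieties and complex manifolds, Lie algebroids and dg manifolds. We also classify the homotopy BV algebras whose cohomology is the algebra of multivector fields, and we show that every homotopy Gerstenhaber formality morphism has an essentially unique homotopy BV extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a manifold $M$, the Hochschild-Kostant-Rosenberg (HKR) Theorem identifies the cohomology of the complex $\Dpoly(M)$ of multidifferential operators with the space $\Tpoly(M)$ of multivector fields. M.~Kontsevich \cite{Kontsevich} lifted this identification to a homotopy Lie quasi-isomorphism. D.~Tamarkin \cite{Tamarkin} obtained a homotopy Gerstenhaber version and T.~Willwacher \cite{Willwacher} a homotopy Braces version.

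A volume form turns $\Tpoly(M)$ into a BV algebra and $\Dpoly(M)$ into a homotopy BV algebra. In \cite{Campos}, R.~Campos proves that the two are quasi-isomorphic when $M$ is an oriented smooth manifold; see \cite{CamposWard} for the related gravity structures. His proof works over $\mathbb R$. It uses configuration space integrals on $\mathbb R^d$, followed by a globalization that depends on a connection.

Without the BV operator, formality is known in much greater generality. The homotopy Gerstenhaber version holds for sheaves on smooth varieties and complex manifolds \cite{DTT} and for Lie algebroids \cite{CVdB}, and there are formality theorems for dg manifolds \cite{LSX} and derived schemes \cite{Pridham}. Homotopy BV structures on Hochschild cochains also exist very generally \cite{Ward,BR}, and a BV formality statement was conjectured in \cite{Kravchenko}, for a different notion of homotopy BV algebra, with Calabi-Yau manifolds in view. To our knowledge, however, BV formality has been proved only in the setting of \cite{Campos}.

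In this paper we prove it for Lie-Rinehart algebras $(A,L)$ with a divergence $\dv\colon L\to A$, over any field of characteristic zero. The space $\Tpoly(L)=\bigwedge_AL$ always carries its strict BV structure. The complex $\Dpoly(L)$ carries the $\BV_\infty$ structure given by a \emph{universal solution} of the cyclic Deligne conjecture (Definition \ref{def:solution}). Any quasi-isomorphism from $\BV_\infty$ to Campos' operad $\CBr$ that is the identity on homology gives such a solution, and solutions exist over $\mathbb Q$.

\begin{theorem}\label{main}
Fix any universal solution of the cyclic Deligne conjecture. For every dg Lie-Rinehart algebra with divergence $(A,L,\dv)$ there are strict morphisms of $\BV_\infty$ algebras
$$\Tpoly(L)\longleftarrow R(L)\longrightarrow \Dpoly(L),$$
natural in $(A,L,\dv)$. They are quasi-isomorphisms whenever $L$ is projective as a graded $A$-module. If moreover $A$ and $L$ have zero differential, they induce the HKR isomorphism.
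\end{theorem}

Since the zig-zag is strictly natural, it can be sheafified.

\begin{theorem}\label{global}
Let $X$ be a smooth algebraic variety, a complex manifold or a smooth manifold, with a flat connection on its canonical bundle. Then $\Tpoly$ and $\Dpoly$ are naturally quasi-isomorphic as sheaves of $\BV_\infty$ algebras on $X$. More generally, this holds for any sheaf $(\cO,\cL,\dv)$ of dg Lie-Rinehart algebras with divergence on a site, provided $\cL$ is locally free of finite rank as a graded $\cO$-module.
\end{theorem}

In particular, the Hochschild cochain complex of a Calabi-Yau manifold is quasi-isomorphic, as a $\BV_\infty$ algebra, to the Dolbeault BV algebra of Barannikov and Kontsevich \cite{BK} (Corollary \ref{cor:CY}).

Our last result describes all homotopy BV structures and all formality morphisms. Call \emph{$L$-model} a $\BV_\infty$ algebra $B$ with an isomorphism of BV algebras $\theta\colon\Tpoly(L)\to H(B)$. Two $L$-models are equivalent if they are connected by quasi-isomorphisms compatible with $\theta$. We write $H^\bullet(L)$ for the de Rham cohomology of $L$, which is $H^\bullet_{dR}(M)$ for the vector fields of a smooth manifold $M$.

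\begin{theorem}\label{rigid}
Let $(A,L,\dv)$ be concentrated in degree zero, with $L$ projective over $A$.
\begin{enumerate}[(a)]
\item Equivalence classes of $L$-models are in bijection with $H^3(L)$, and $\Tpoly(L)$ corresponds to $0$. The same holds for $\Ger_\infty$ algebras, and forgetting from $\BV_\infty$ to $\Ger_\infty$ is a bijection on equivalence classes.
\item If $(B,\theta)$ has class $0$, the homotopy classes of $\BV_\infty$ morphisms from $\Tpoly(L)$ to $B$ inducing $\theta$ form a torsor over $H^2(L)$.
\item Let $B_1$ be an $L$-model and $B_2$ a $\BV_\infty$ algebra with $H^{<0}(B_2)=0$. A $\Ger_\infty$ morphism from $B_1$ to $B_2$ extends to a $\BV_\infty$ morphism if and only if it commutes with $\Delta$ in cohomology. In that case the space of extensions is contractible.
\end{enumerate}
\end{theorem}

Campos' morphism extends Kontsevich's. We do not compare the zig-zag of Theorem \ref{main} with Kontsevich's morphism. The corresponding statement here is Theorem \ref{rigid}(c), by which \emph{every} $\Ger_\infty$ morphism inducing the HKR isomorphism extends.

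The method is a BV version of that of Dolgushev, Tamarkin and Tsygan \cite{DTT}, who also applied it to the pair of Hochschild cochains and chains \cite{DTT2}. The Gerstenhaber part of the coalgebra $\Xi$ of Section \ref{sec:Xi} is theirs, as is the idea of listing all formulas that an obstruction could be given by. In their case the obstruction vanishes identically. With a divergence there are nonzero candidates, and we show that all of them are exact. The weight argument that leaves room for only one obstruction is close to Pridham's \cite{Pridham}. That closed $3$-forms deform the homotopy Gerstenhaber algebra $\Tpoly$ is shown in \cite{BGNT}.

\subsection{Notation and conventions}
We work over a field $\KK$ of characteristic zero. Differentials have degree $+1$, and $S^+$ denotes the symmetric algebra without constant term. A \emph{$\BV_\infty$ morphism} is an $\infty$-morphism; morphisms of algebras over the operad $\BV_\infty$ are called \emph{strict}.

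If $(A,L)$ is dg, all our complexes have a second, internal, grading and differential. We ignore the internal differential until the end of Section \ref{sec:zigzag}. Until then, ``degree'' and ``differential'' refer to the external ones, for which $A\subset\Tpoly(L)$ has degree $0$ and $L$ has degree $1$. All maps preserve the internal degree, and the Koszul signs it contributes are not written.

All filtrations are increasing, exhaustive and bounded below. A filtered map is therefore a quasi-isomorphism if its associated graded map is one.

\section{Preliminaries}

\subsection{Homotopy BV algebras}\label{sec:BV}
In a BV algebra, $\Delta$ has degree $-1$ and
$$[x,y]=\Delta(xy)-\Delta(x)y-(-1)^{|x|}x\Delta(y).$$
Units are not part of the structure. The free BV algebra on $Y$ is $\BV(Y)=S^+(\Lie_1(Y\oplus\Delta Y))$, where $\Lie_1$ denotes the free Lie algebra with bracket of degree $-1$.

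We use the cofibrant resolution $\BV_\infty\to\BV$ of G\'alvez-Carrillo, Tonks and Vallette \cite{GCTV}. It is the cobar construction of a dg cooperad $\cC$ that contains the Koszul dual cooperad $\cC'$ of $\Ger$. Let $W(Y)=\mathrm{coLie}(Y[1])[-1]$ be the space of \emph{words} $(y_1,\dots,y_r)$ with \emph{letters} in $Y$, modulo shuffles. The cofree conilpotent coalgebras on $Y$ are
$$\cC'(Y)=S^+(W(Y)[2])[-2],\qquad \cC(Y)=\KK[\delta]\otimes\cC'(Y),\qquad |\delta|=-2.$$
We write monomials as $\delta^j(w_1|\cdots|w_p)$. If such a monomial has $n$ letters whose degrees add up to $\ell$, we set
$$\text{size}=n+j-1,\qquad \text{weight}=\ell-j-(p-1).$$
Its degree is $\ell-(n-p)-2(p-1)-2j$, that is,
\begin{equation}\label{degree}
\text{degree}=\text{weight}-\text{size}.
\end{equation}

The coalgebra structure is generated by three cooperations. The first lowers $j$ by one. The second, the \emph{coproduct}, divides the words and the factors $\delta$ into two groups. The third, the \emph{cobracket}, cuts one word in two and distributes the other words and the factors $\delta$ between the two halves. They are paired with $\Delta$, the bracket and the product, respectively. The differential $d_\cC$ of the cooperad lowers $j$ by one and cuts one word in two.

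A $\BV_\infty$ structure on $B$ is a differential $Q_B$ on $\cC(B)$ that is the sum of $d_\cC$ and a coderivation. It is determined by its projection $m_B\colon\cC(B)\to B$. The size $0$ part of $m_B$ is the differential of $B$, and the size $1$ part consists of the product, the bracket and $\Delta$.

For a conilpotent dg $\cC$-coalgebra $(Z,Q_Z)$, we denote by $\Omega Z$ its cobar construction, which is the free $\BV_\infty$ algebra on $Z$ with a twisted differential. Strict morphisms $\Omega Z\to B$ correspond to maps $\tau\colon Z\to B$ of degree $0$ such that
\begin{equation}\label{MC}
m_B\,\tilde\tau-\tau\, Q_Z=0,
\end{equation}
where $\tilde\tau\colon Z\to\cC(B)$ is the coalgebra map with projection $\tau$ \cite[Chapter 11]{LV}. A $\BV_\infty$ morphism from $B_1$ to $B_2$ is a strict morphism $\Omega\cC(B_1)\to B_2$. We write $\Omega'$ for the analogous construction for $\cC'$ and $\Ger_\infty$.

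\subsection{Multivector fields}
A Lie-Rinehart algebra consists of a unital commutative algebra $A$ and a Lie algebra $L$ that is an $A$-module and acts on $A$ by derivations, with $(a\xi)(b)=a\,\xi(b)$ and $[\xi,a\eta]=\xi(a)\eta+a[\xi,\eta]$. Throughout, $a,b,e\in A$ and $\xi,\eta,\zeta\in L$.

\begin{defi}
A \emph{divergence} is a $\KK$-linear map $\dv\colon L\to A$ such that
$$\dv(a\xi)=a\dv\xi+\xi(a),\qquad \dv[\xi,\eta]=\xi(\dv\eta)-\eta(\dv\xi).$$
A morphism is a pair of maps $A\to A'$, $L\to L'$ preserving the unit and all the operations. In the dg case all the operations, including $\dv$, are chain maps.
\end{defi}

The space $\Tpoly(L)=S_A(L[-1])$ is a Gerstenhaber algebra for the Schouten bracket. There is a unique BV operator on it that generates this bracket and restricts to $\dv$ on $L$ \cite[Theorem 1]{Huebschmann}. As a commutative algebra, $\Tpoly(L)$ is generated by
$$V=A\oplus L[-1].$$
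We denote by $\Alt^\bullet(L)$ the de Rham complex of alternating $A$-multilinear forms on $L$, and by $H^\bullet(L)$ its cohomology.

\subsection{The cyclic Deligne conjecture}
Let $\cP$ be a non-symmetric cyclic operad with multiplication, that is, with an associative, cyclically invariant element $\mu\in\cP(2)$ and a unit $1\in\cP(0)$ for $\mu$. Its normalized Hochschild complex $N(\cP)$ consists, in degree $n$, of the $x\in\cP(n)$ with $x\circ_i1=0$ for all $i$. The cup product, the Gerstenhaber bracket and Connes' operator make $H(N(\cP))$ a BV algebra \cite{Menichi}.

\begin{defi}\label{def:solution}
A multilinear operation on the complexes $N(\cP)$ is \emph{universal} if, for fixed arities of its arguments, it is a linear combination, independent of $\cP$, of expressions built from the arguments, $\mu$ and $1$ by compositions and cyclic permutations. A \emph{universal solution} of the cyclic Deligne conjecture is a $\BV_\infty$ structure on all the $N(\cP)$, given by universal operations, that induces the above BV structure in cohomology.
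\end{defi}

Universal solutions exist over $\mathbb Q$. Indeed, a cellular chain model of the framed little discs operad acts on $N(\cP)$ by universal operations and induces this BV structure (\cite[Theorem B]{Ward}, extending \cite{Kaufmann}; see also \cite[Section 4]{Campos}). That operad is formal over $\mathbb Q$ \cite{Severa}, so it receives a quasi-isomorphism from the cofibrant operad $\BV_\infty$ that is the identity on homology. We fix a universal solution from now on.

\subsection{Multidifferential operators}\label{sec:Dpoly}
The following cyclic operad is a special case of a construction for Hopf algebroids \cite{Kowalzig}. We describe it directly.

Let $U$ be the universal enveloping algebra of $(A,L)$. The tensor product over $A$ of left $U$-modules is a left $U$-module, with $L$ acting by the Leibniz rule. Let $J=S_A(\bigoplus_{i\ge0}Uz_i)$ be the free unital commutative algebra in $U$-modules on symbols $z_i$. We define $\TDpoly(n)\cong U^{\otimes_An}$ as the part of $J$ that is multilinear in $z_1,\dots,z_n$ and involves no other $z_i$. Substitution makes $\TDpoly$ an operad, with multiplication $\mu=z_1z_2$ and $1\in A=\TDpoly(0)$.

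The formulas $a\cdot b=ab$ and $a\cdot\xi=-\dv(a\xi)$ make $A$ a right $U$-module. For $g\in J$, write $\int g=1\otimes g\in A\otimes_UJ$, so that $\int\xi(g)=-\int g\dv\xi$.

\begin{lemma}
The map $D\mapsto\int z_0D(z_1,\dots,z_n)$ is an isomorphism from $\TDpoly(n)$ onto the part of $A\otimes_UJ$ that is multilinear in $z_0,\dots,z_n$.
\end{lemma}
\begin{proof}
For left $U$-modules $E$ and $F$ we have
$$\Hom_U(Uz_0\otimes_AE,F)=\Hom_U(Uz_0,\Hom_A(E,F))=\Hom_A(E,F).$$
Hence $Uz_0\otimes_AE$ is the $U$-module induced from the $A$-module $z_0\otimes E$, and $A\otimes_U(Uz_0\otimes_AE)\cong E$. Take $E=\TDpoly(n)$.
\end{proof}

We can therefore define $D^\sigma$ by
$$\int z_0D(z_1,\dots,z_n)=\int z_1D^\sigma(z_2,\dots,z_n,z_0).$$
Substitutions are $U$-linear, so this identity holds with arbitrary elements of $J$ in place of the $z_i$. The axioms of a cyclic operad follow as they do for the endomorphism operad of a space with a nondegenerate symmetric pairing, and $\mu^\sigma=\mu$.

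\begin{defi}
We set $\Dpoly(L)=N(\TDpoly)$. It is a $\BV_\infty$ algebra, functorially in $(A,L,\dv)$.
\end{defi}

We have $\Dpoly^0(L)=A$, and the differential vanishes there because $A$ is commutative. The elements of $A$ and the elements $\xi z_1$ are cocycles, which gives a map $i\colon V\to\Dpoly(L)$. Since $\xi^\sigma=-\xi-\dv\xi$, Connes' operator sends $\xi$ to $\pm\dv\xi$, depending on conventions. Changing the signs of both $\Delta$ and the bracket is an automorphism of $\BV_\infty$, and we choose the convention that gives $+$. Then $i$ preserves, in cohomology, the five operations
\begin{equation}\label{five}
ab,\qquad a\xi,\qquad [\xi,a]=\xi(a),\qquad[\xi,\eta],\qquad\Delta\xi=\dv\xi.
\end{equation}

\begin{proposition}[HKR]\label{HKR}
If $L$ is projective over $A$, the algebra map $\Tpoly(L)\to H(\Dpoly(L))$ extending $i$ is an isomorphism.
\end{proposition}
\begin{proof}
We recall the standard argument. The map is represented by antisymmetrization, and $\Dpoly(L)$ is the cobar complex of the $A$-coalgebra $U$. Filter it by the total order. By Rinehart's theorem \cite[Theorem 3.1]{Rinehart}, whose proof applies with Koszul signs, $\mathrm{gr}\,U=S_A(L)$. Antisymmetrization is a quasi-isomorphism from $S_A(L[-1])$ to the cobar complex of $S_A(L)$. For $L$ free this is the Koszul duality of symmetric and exterior algebras over $\KK$, tensored with $A$, and the projective case is a retract of the free one.
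\end{proof}

\section{A resolution of the algebra of multivector fields}\label{sec:Xi}

In this section we construct a resolution of $T=\Tpoly(L)$ with generators of weight at most $1$, together with its deformations by closed $3$-forms.

\subsection{The coalgebra $\Xi$}
Let $X=X_0\oplus X_1\subset W(T)$, where $X_0=W(A)$ and $X_1$ is spanned by the words with one letter in $L$ and all other letters in $A$. Modulo shuffles, the letter in $L$ can be moved to the end in a unique way. So $X_1\cong\bigoplus_{r\geq 0}A^{\otimes r}\otimes L$, through the words $(a_1,\dots,a_r,\xi)$.

\begin{defi}
We denote by $\Xi\subset\cC(T)$ the span of the monomials $\delta^j(w_1|\cdots|w_p)$ with all $w_k\in X$. Its part with $j=0$, which is the coalgebra of \cite{DTT}, is denoted by $\Xi'$.
\end{defi}

\begin{lemma}
$\Xi\subset\cC(T)$ and $\Xi'\subset\cC'(T)$ are dg subcoalgebras. The differential $Q=Q_T$ preserves the weight and lowers the size by one.
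\end{lemma}
\begin{proof}
Both halves of a word of $X$ lie in $X$, so the cooperations preserve $\Xi$ and $\Xi'$. The differential has four parts, which act as follows:
\begin{equation}\label{table}
\begin{array}{l|l|c}
\text{part}&\text{effect on the words}&\text{change of }(\ell,n,p,j)\\ \hline
\text{product}&\text{modifies one word}&(0,-1,0,0)\\
\text{bracket}&\text{merges two words}&(-1,-1,-1,0)\\
\Delta&\text{modifies one word}&(-1,0,0,-1)\\
d_\cC&\text{cuts one word}&(0,0,1,-1)
\end{array}
\end{equation}
A word lies in $X$ exactly when the degrees of its letters add up to at most $1$. Each part preserves this condition; for the bracket, the new word has sum at most $1+1-1$. The last statement can be read off from the table.
\end{proof}

On $\Xi$ we have $\ell\le p$, so the weight is at most $1-j$. It equals $1$ exactly when $j=0$ and all words lie in $X_1$. Let $\Xtop_n$ be the span of the monomials of weight $1$ with $n$ letters. By \eqref{degree}, $\Xi$ vanishes in degrees $>1$ and
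\begin{equation}\label{low}
\begin{gathered}
\Xi^1=L,\qquad \Xi^0=A\oplus\Xtop_2,\\
\Xi^{-1}=\Xtop_3\oplus\mathrm{span}\{(a,b),\ (a|\xi),\ \delta\xi\}.
\end{gathered}
\end{equation}

\subsection{The complex $K$}\label{sec:K}
For $n\geq1$, let $K^n=\Hom(\Xtop_n,A)$. We extend $g\in K^n$ by zero to a map $\Xi\to T$ of degree $n-2$. Since $\Xi$ has weights $\le1$ and $T$ has weights $\geq0$, these are all the homogeneous maps $\Xi\to T$ that lower the weight by one. Maps that lower it by two or more vanish.

Let $\hat g\colon\Xi\to\cC(T)$ be the coderivation with projection $g$, and set
$$\partial g=m_T\,\hat g-(-1)^ng\,Q\in K^{n+1}.$$
This is the projection of the coderivation $Q\hat g-(-1)^n\hat gQ$, so $\partial^2=0$.

Write $K^n=\bigoplus_{p=1}^nK^{n,p}$ according to the number of words. Since $j=0$ on $\Xtop_n$, we have $\partial=\partial'+\partial''$, where $\partial'$ comes from the product and preserves $p$, while $\partial''$ comes from the bracket and raises $p$ by one.

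The terms of $\partial'g$ either multiply two adjacent letters of a word, or remove the first letter $a_1$ of a word $(a_1,\dots,a_r,\xi)$ and multiply the value of $g$ by it. Let $A_+=\KK\oplus A\cong\KK\times A$ be the algebra obtained by adjoining a new unit, and let $P=\bigoplus_rA_+\otimes A^{\otimes r}\otimes L$ be the bar resolution of the $A_+$-module $L$. Then, up to a shift,
\begin{equation}\label{column}
(K^{\bullet,p},\partial')=\text{the antisymmetric part of }\Hom_{A_+^{\otimes p}}(P^{\otimes p},A).
\end{equation}
In particular, $K^{p,p}$ is the space of alternating $\KK$-multilinear maps $L^{\otimes p}\to A$, and such a map is $\partial'$-closed exactly when it is $A$-multilinear. On these spaces $\partial''$ is, up to sign, the Chevalley-Eilenberg differential.

\begin{lemma}\label{HK}
If $L$ is projective over $A$, the inclusion $\Alt^{\ge1}(L)\subset K$ is a quasi-isomorphism. Hence $H^n(K)=H^n(L)$ for $n\ge2$.
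\end{lemma}
\begin{proof}
The module $L$ is projective over $A_+$, so $L^{\otimes p}$ is projective over $A_+^{\otimes p}$. The cohomology of \eqref{column} is therefore $\Alt^p(L)\subset K^{p,p}$. Only finitely many $p$ contribute to each $K^n$, and the claim follows.
\end{proof}

Let $\omega\in\Alt^3(L)\subset K^3$ be closed. The coderivation $\hat\omega$ merges three words into one and changes $(\ell,n,p,j)$ by $(-3,-2,-2,0)$, so it preserves $\Xi$ and $\Xi'$. The square of $Q+\hat\omega$ is a coderivation of $\Xi$ with projection $\partial\omega+\omega\hat\omega$. The first term vanishes by assumption, and the second because it lowers the weight by two.

\begin{defi}
We denote by $\Xi_\omega$ and $\Xi'_\omega$ the coalgebras $\Xi$ and $\Xi'$ with differential $Q+\hat\omega$. We set $R_\omega=\Omega\Xi_\omega$, $R'_\omega=\Omega'\Xi'_\omega$ and $R(L)=R_0$.
\end{defi}

The inclusion $\Xi\subset\cC(T)$ gives a natural strict morphism $R(L)\to T$. Only the case $\omega=0$ is needed for Theorems \ref{main} and \ref{global}.

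\subsection{The homology of $R_\omega$}
The cobar construction of the dg Lie coalgebra $X$ is a dg commutative algebra $S^+(X)$, which maps to $T$.

\begin{lemma}\label{commutative}
If $L$ is projective over $A$, then $S^+(X)\to T$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The bar-cobar resolution $S^+(W(T))\to T$ of the commutative algebra $T$ is a quasi-isomorphism. It is graded by the total value of $\ell$, and for $\ell\le1$ it coincides with $S^+(X)\to T$. Therefore
$$\tilde A:=S(X_0)\to A_+\qquad\text{and}\qquad E:=\tilde A\otimes X_1\to L[-1]$$
are quasi-isomorphisms. The part of $S^+(X)$ with $\ell=q\ge1$ is $S^q_{\tilde A}(E)$.

Filtering by word length shows that $E$ and its tensor powers are semi-free $\tilde A$-modules. Put $E_+=A_+\otimes_{\tilde A}E$. It follows that $S^q_{\tilde A}(E)\to S^q_{A_+}(E_+)$ is a quasi-isomorphism for all $q$. In particular $E_+$ is a free resolution of the projective module $L[-1]$, so $E_+\to L[-1]$ is a homotopy equivalence. The same is then true of $S^q_{A_+}(E_+)\to S^q_{A_+}(L[-1])=T^q$.
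\end{proof}

\begin{proposition}\label{resolution}
Let $L$ be projective over $A$. The inclusion $V\subset R_\omega$ extends to an isomorphism of BV algebras $T\to H(R_\omega)$, and $R'_\omega\to R_\omega$ is a quasi-isomorphism. In particular, $R(L)\to T$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
The map $\BV_\infty\to\BV$ induces a map from $R_\omega$ to a dg BV algebra $\bar R=\BV(\Xi)$. Filter both sides by the sum of the sizes of the generators. On the associated graded complexes only the differential of the operad $\BV_\infty$ survives, so $R_\omega\to\bar R$ is a quasi-isomorphism.

The differential of a generator $x=\delta^jy$ of $\bar R$, with $y\in\Xi'$, is
\begin{equation}\label{cobar}
dx=\pm(Q+\hat\omega)x+\sum\pm\,x'\cdot x''+\sum\pm\,[x_{(1)},x_{(2)}]\pm\Delta(\delta^{j-1}y).
\end{equation}
The first sum comes from the cobracket, the second from the coproduct, and the last term is absent if $j=0$. Thus $S^+(X)$ is a dg commutative subalgebra of $\bar R$. We claim that its inclusion is a quasi-isomorphism.

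Filter $\bar R$ by the sum of the numbers $\ell+n-p\ge0$ of the generators. The first term of \eqref{cobar} lowers this sum, by \eqref{table} and the description of $\hat\omega$. The second term lowers it because it creates one more word. The last two terms preserve it. The associated graded of the inclusion is therefore obtained by applying $S^+$ to
$$(X,0)\subset(\Lie_1(\Xi\oplus\Delta\Xi),d_0),$$
where $d_0$ is given by the last two terms of \eqref{cobar}. We factor this map as
$$X\subset\Lie_1(\Xi')\subset\Lie_1(\Xi\oplus\Delta\Xi).$$
The middle complex is the cobar construction of the cofree cocommutative coalgebra on $X$, so the first inclusion is a quasi-isomorphism because the Lie operad is Koszul.

For the second inclusion, filter by the sum of the numbers $p-1$ of the generators. This removes the coproduct term. What remains is the free Lie algebra on the complex $\Xi\oplus\Delta\Xi$ with differential $\delta^jy\mapsto\pm\Delta(\delta^{j-1}y)$. This differential maps $\delta\Xi$ isomorphically onto $\Delta\Xi$, so the cohomology of that complex is $\Xi'$. In characteristic zero the functors $\Lie_1$ and $S^+$ preserve quasi-isomorphisms, and the claim follows.

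Together with Lemma \ref{commutative}, this gives an isomorphism of commutative algebras $T\to H(R_\omega)$ that extends the inclusion of $V$. For $x$ of size $1$ we have $\hat\omega x=0$, and \eqref{cobar} shows that the operations \eqref{five} are preserved. Since $V$ generates $T$, the Leibniz rule and the BV relation imply that the bracket and $\Delta$ are preserved on all of $T$.

The same argument without $\delta$ and $\Delta$ shows that $V\subset R'_\omega$ extends to an algebra isomorphism $T\to H(R'_\omega)$. Hence $R'_\omega\to R_\omega$ is a quasi-isomorphism.
\end{proof}

\section{The formality morphism}

We now show that a single cocycle of $K$ obstructs the existence of a morphism out of $R(L)$, and that for $\Dpoly(L)$ this cocycle has a natural primitive.

\subsection{The obstruction cocycle}

\begin{defi}
A \emph{marked} $\BV_\infty$ algebra is a $\BV_\infty$ algebra $B$ with $B^{<0}=0$, $B^0=A$ and $dB^0=0$, together with a chain map $i\colon V\to B$ that is the identity on $A$ and preserves the operations \eqref{five}. Its \emph{obstruction} $c_B\in K^3$ is the restriction of $m_B\circ\cC(i)$ to $\Xtop_3$.
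\end{defi}

Such a complex $B$ has no nonzero coboundaries in degrees $\le1$, so it suffices that $i$ preserve \eqref{five} in cohomology. Thus $\Dpoly(L)$ is marked, and so is every $L$-model with zero differential.

\begin{lemma}\label{obstruction}
Let $B$ be marked. Then $\partial c_B=0$, and the strict morphisms $R_\omega\to B$ that restrict to $i$ on $V$ correspond bijectively to the $f\in K^2$ with
$$\partial f=\omega-c_B.$$
The analogous statement holds for $\Ger_\infty$ algebras and $R'_\omega$.
\end{lemma}
\begin{proof}
By \eqref{low}, a map $\tau\colon\Xi\to B$ of degree $0$ that restricts to $i$ has the form $\tau=i+f$ with $f\in K^2$. Let $F=m_B\tilde\tau-\tau(Q+\hat\omega)$ be the left side of \eqref{MC}. It has degree $1$, so it vanishes on $\Xi^{\le-2}$. It vanishes on $V$ because $i$ is a chain map.

If $x$ has size $1$, then $\tilde\tau x=\cC(i)x+f(x)$, and
$$F(x)=m_B\,\cC(i)x+df(x)-i(m_Tx).$$
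This is zero because $B$ is marked.

By \eqref{low}, only $x\in\Xtop_3$ remains. In this case $\tilde\tau x=\cC(i)(x+\hat fx)$. The element $\hat fx$ has size $1$ and lies in $\Xi$, so $m_B\,\cC(i)\hat fx=m_T\hat fx$. Hence
$$F(x)=c_B(x)+m_T\hat fx-f(Qx)-\omega(x).$$
We conclude that $F=c_B+\partial f-\omega$, which gives the bijection.

Now take $f=0$ and $\omega=0$. Then $G=Q_B\,\cC(i)-\cC(i)\,Q$ is a coderivation along $\cC(i)$ with projection $F=c_B$, so $G=\cC(i)\,\hat c_B$. It satisfies $Q_BG+GQ=0$. We project this identity to $B$ and evaluate it on $x\in\Xtop_4$. As before, $\hat c_Bx$ has size $1$ and lies in $\Xi$, and we obtain $m_T\hat c_Bx+c_B(Qx)=0$. This is the equation $\partial c_B=0$.

Since all the $\Xtop_n$ lie in $\Xi'$, the same proof applies to $\Ger_\infty$ algebras.
\end{proof}

\subsection{Natural cocycles}
In this subsection Lie-Rinehart algebras have no internal grading. A \emph{natural cochain} is a choice of an element of $K$ for every $(A,L,\dv)$, compatible with all morphisms. Natural cochains form a complex, and the obstruction of $\Dpoly$ is a natural cocycle.

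A natural cochain is determined by its values on the generators of free Lie-Rinehart algebras with divergence. By the defining identities, the ring $A$ of such a free algebra is spanned by products of factors
$$\xi_1\cdots\xi_r(a)\qquad\text{and}\qquad\xi_1\cdots\xi_r(\dv\eta),\qquad r\ge0,$$
where $a$, $\eta$ and the $\xi_k$ are generators. Rescaling the generators shows that every component of a natural cochain is a linear combination of such products in which each letter appears exactly once.

\begin{proposition}\label{natural}
Every natural cocycle $c\in K^3$ is a linear combination of $\partial f_1$ and $\partial f_2$, where $f_1\in K^{2,1}$ and $f_2\in K^{2,2}$ are given by
$$f_1(a,\xi)=a\dv\xi,\qquad f_2(\xi|\eta)=\dv[\xi,\eta].$$
\end{proposition}
\begin{proof}
Write $c=c_1+c_2+c_3$ with $c_p\in K^{3,p}$. The formulas for $\partial'$ below are those of \eqref{column}, each up to an overall sign that plays no role.

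\emph{One word.} We have
$$c_1(a,b,\xi)=\lambda_1\,a\,\xi(b)+\lambda_2\,b\,\xi(a)+\lambda_3\,ab\dv\xi.$$
The equation $\partial'c_1=0$ reads
\begin{align*}
0&=a\,c_1(b,e,\xi)-c_1(ab,e,\xi)+c_1(a,be,\xi)-c_1(a,b,e\xi)\\
&=(\lambda_1-\lambda_3)\,ab\,\xi(e)-\lambda_2\,be\,\xi(a).
\end{align*}
Evaluating on polynomial vector fields gives $\lambda_2=0$ and $\lambda_1=\lambda_3$, so $c_1(a,b,\xi)=\lambda_1\,a\dv(b\xi)$. On the other hand,
$$\partial'f_1(a,b,\xi)=af_1(b,\xi)-f_1(ab,\xi)+f_1(a,b\xi)=a\dv(b\xi).$$
After subtracting a multiple of $\partial f_1$ from $c$, we may assume that $c_1=0$.

\emph{Two words.} Now $\partial'c_2=0$. This consists of the two equations
\begin{gather}
a\,c_2(b,\xi|\eta)-c_2(ab,\xi|\eta)+c_2(a,b\xi|\eta)=0,\label{eqI}\\
b\,c_2(a,\xi|\eta)-c_2(a,\xi|b\eta)+a\,c_2(b,\eta|\xi)-c_2(b,\eta|a\xi)=0.\label{eqII}
\end{gather}
Setting $a=b=1$ in \eqref{eqI} gives $c_2(1,\xi|\eta)=0$. So the terms of $c_2(a,\xi|\eta)$ in which $a$ is not differentiated add up to zero, and
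$$c_2(a,\xi|\eta)=\nu_1\,\xi\eta(a)+\nu_2\,\eta\xi(a)+\nu_3\,\xi(a)\dv\eta+\nu_4\,\eta(a)\dv\xi.$$
Equation \eqref{eqI} becomes
$$-\nu_1\,\xi(a)\eta(b)+(\nu_4-\nu_1-\nu_2)\,\eta(a)\xi(b)=0,$$
whence $\nu_1=0$ and $\nu_2=\nu_4$. Equation \eqref{eqII} then becomes $-2\nu_3\,\xi(a)\eta(b)=0$, so $\nu_3=0$. Using $[a\xi,\eta]=a[\xi,\eta]-\eta(a)\xi$ we compute
$$\partial'f_2(a,\xi|\eta)=a\dv[\xi,\eta]-\dv[a\xi,\eta]=\eta\xi(a)+\eta(a)\dv\xi.$$
After subtracting a multiple of $\partial f_2$, we may therefore assume that $c_1=c_2=0$.

\emph{Three words.} Now $\partial'c_3=0$, so $c_3$ is alternating and $A$-trilinear. Up to permutation, the available products are $\xi\eta(\dv\zeta)$, $\dv\xi\cdot\eta(\dv\zeta)$ and $\dv\xi\dv\eta\dv\zeta$. Alternating them, we find
$$c_3(\xi|\eta|\zeta)=\rho_1\sum_{\rm cyclic}[\xi,\eta](\dv\zeta)+\rho_2\sum_{\rm cyclic}\dv\zeta\cdot\dv[\xi,\eta].$$
Consider the derivations of $\KK[x_1,x_2,x_3]$ with the standard divergence. There $c_3$ vanishes on the coordinate vector fields $\partial_1,\partial_2,\partial_3$, so by trilinearity it vanishes identically. Its value on $(\partial_1\,|\,x_1\partial_2\,|\,x_2x_3\partial_3)$ is $\rho_1$, so $\rho_1=0$. Its value on $(\partial_1\,|\,x_1x_2\partial_2\,|\,x_3\partial_3)$ is then $\rho_2$, so $\rho_2=0$.
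\end{proof}

\subsection{A natural zig-zag}\label{sec:zigzag}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{obstruction} and Proposition \ref{natural}, there are $\alpha,\beta\in\KK$, depending only on the universal solution, such that
\begin{equation}\label{primitive}
c_{\Dpoly(L)}+\partial(\alpha f_1+\beta f_2)=0
\end{equation}
for all $(A,L,\dv)$ without internal grading.

This multilinear identity also holds, with Koszul signs, when there is an internal grading. To see this, fix homogeneous letters, and let $\Lambda$ be the free graded commutative algebra with one generator of opposite degree for each of them. The degree zero part of $\Lambda\otimes(A,L)$ is an ungraded Lie-Rinehart algebra with divergence. Its operad $\TDpoly$ maps to $\Lambda\otimes\TDpoly$, compatibly with the cyclic action and the multiplication. Applying \eqref{primitive} to the letters multiplied by their generators gives the graded identity.

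By Lemma \ref{obstruction}, the map $\tau=i+\alpha f_1+\beta f_2$ defines a strict morphism $R(L)\to\Dpoly(L)$. Both this morphism and $R(L)\to\Tpoly(L)$ are natural.

Let $L$ be projective. By Proposition \ref{resolution}, $R(L)\to\Tpoly(L)$ is a quasi-isomorphism. The resulting map $\Tpoly(L)\cong H(R(L))\to H(\Dpoly(L))$ is an algebra map extending $i$, so it is the isomorphism of Proposition \ref{HKR}. This proves the theorem when the internal differential is zero.

In general, the internal differential extends by the Leibniz rule to $\Tpoly(L)$, $R(L)$ and $\Dpoly(L)$. The external differentials, the operations and the two morphisms are built from the structure maps of $(A,L,\dv)$, so they are compatible with it. We thus have a natural zig-zag of $\BV_\infty$ algebras in bicomplexes. If $L$ is projective as a graded module, its arrows are quasi-isomorphisms for the external differential. We apply the functor $\Tot$ of Lemma \ref{Tot}, which on $\Tpoly(L)$ and $\Dpoly(L)$ is the usual direct sum totalization, and obtain the required zig-zag.
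\end{proof}

\section{Globalization}

\subsection{Sheaves}
Let $(\cO,\cL,\dv)$ be a sheaf of dg Lie-Rinehart algebras with divergence. The sheaves $\Tpoly$, $R$ and $\Dpoly$ are obtained by applying the functors of Theorem \ref{main} to sections and sheafifying. For the tangent sheaf of a smooth variety or manifold, $\Tpoly$ and $\Dpoly$ are the usual sheaves of multivector fields and of normalized multidifferential operators.

\begin{proof}[Proof of Theorem \ref{global}]
By naturality, Theorem \ref{main} gives a zig-zag of presheaves of $\BV_\infty$ algebras. Over every open on which $\cL$ is free of finite rank, the sections of $\cL$ form a free module over those of $\cO$, so both arrows are quasi-isomorphisms there. These opens form a covering sieve. Sheafification is exact and symmetric monoidal, so we obtain quasi-isomorphisms of sheaves of $\BV_\infty$ algebras.

A flat connection $\nabla$ on the canonical bundle of $X$ defines a divergence on the tangent sheaf by
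$$\dv(\xi)\,s=\mathrm{Lie}_\xi s-\nabla_\xi s,$$
for local top forms $s$. The first statement is therefore a special case of the second.
\end{proof}

\begin{corollary}\label{cor:CY}
Let $X$ be a smooth variety or a complex manifold with a nowhere vanishing algebraic, respectively holomorphic, top form. The Hochschild cochain complex $\mathbf R\Gamma(X,\Dpoly)$ is quasi-isomorphic, as a $\BV_\infty$ algebra, to the dg BV algebra $\mathbf R\Gamma(X,\Tpoly)$. For a complex manifold, both are quasi-isomorphic to the Dolbeault BV algebra $\left(\Omega^{0,\bullet}(X,\bigwedge T_X),\bar\partial,\dv\right)$.
\end{corollary}
\begin{proof}
We use the connection for which the given form is flat. As a model of $\mathbf R\Gamma$ we take the Thom-Whitney totalization of the global sections of the Godement resolution \cite{Navarro}. This functor is lax symmetric monoidal and preserves quasi-isomorphisms, so the first claim follows from Theorem \ref{global}. The inclusion of $\Tpoly$ in its Dolbeault resolution is a quasi-isomorphism of sheaves of dg BV algebras whose target is fine. This gives the second claim.
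\end{proof}

\subsection{Examples}

\begin{example}
Let $M$ be a smooth manifold, not necessarily orientable, with a positive density. Its vector fields form a projective $C^\infty(M)$-module, so Theorem \ref{main} applies directly to global sections. The zig-zag is equivariant for all diffeomorphisms that preserve the density. Here $\Dpoly(L)$ consists of the normalized operators of bounded order, a quasi-isomorphic subcomplex of the complex used in \cite{Campos}.
\end{example}

\begin{example}
A flat connection on the top exterior power of a Lie algebroid defines a divergence in the same way as above. Theorem \ref{global} thus covers, for instance, the logarithmic vector fields of a normal crossing divisor $Y\subset X$ such that $K_X+Y$ is trivial.
\end{example}

\begin{example}
On a finite dimensional dg manifold with a Berezinian volume preserved by the homological vector field, the divergence is a chain map, so Theorem \ref{global} applies. An algebraic instance is the Koszul complex of finitely many functions on a Calabi-Yau variety, that is, their derived zero locus.
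\end{example}

\section{Classification and uniqueness}

In this section we prove Theorem \ref{rigid}. There is no internal grading, and $L$ is projective over $A$. We use the facts (H1)--(H3) of the Appendix. In particular, $R_\omega$ and $R'_\omega$ are cofibrant.

\subsection{Homotopy BV structures}

\begin{proof}[Proof of Theorem \ref{rigid}(a)]
By Proposition \ref{resolution}, $R_\omega$ is an $L$-model for every closed $3$-form $\omega$, and $R_0$ is equivalent to $T$. By (H3), every $L$-model is equivalent to one with zero differential. Let $B$ be such a model. We claim that
\begin{equation}\label{claim}
R_\omega\text{ is equivalent to }B\iff[\omega]=[c_B]\text{ in }H^3(K).
\end{equation}

If the two are equivalent, then, $R_\omega$ being cofibrant, there is a strict morphism $R_\omega\to B$ compatible with $\theta$. Since $B$ has zero differential, this morphism restricts to $i$ on $V$, and Lemma \ref{obstruction} gives $[\omega]=[c_B]$. Conversely, if $[\omega]=[c_B]$, the same lemma gives a strict morphism $R_\omega\to B$ restricting to $i$. As $V$ generates $T$, it is compatible with $\theta$, and hence it is an equivalence.

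By Lemma \ref{HK}, $H^3(K)=H^3(L)$. So \eqref{claim} shows that $[\omega]\mapsto R_\omega$ is well defined and bijective. The same argument applies to $\Ger_\infty$ algebras and $[\omega]\mapsto R'_\omega$. The two bijections are compatible because $R'_\omega\to R_\omega$ is a quasi-isomorphism.
\end{proof}

\subsection{Formality morphisms}

\begin{proof}[Proof of Theorem \ref{rigid}(b)]
We may assume that $B$ has zero differential. The set in question is the set of homotopy classes of strict morphisms $R_0\to B$ that restrict to $i$. By Lemma \ref{obstruction}, these morphisms are the solutions $f\in K^2$ of $\partial f=-c_B$. They form a torsor over the cocycles of $K^2$.

A homotopy between two of them is a solution $\tau\colon\Xi\to B[t,dt]$ of \eqref{MC}. On $V$, the equation says that the component of $\tau$ without $dt$ does not depend on $t$. Hence, by \eqref{low},
$$\tau=i+f_t+dt\,g_t,\qquad f_t\colon\Xtop_2\to A[t],\quad g_t\colon L\to A[t].$$
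The component of \eqref{MC} without $dt$ is $\partial f_t=-c_B$. For degree reasons, the remaining component with $dt$ is an equation on $\Xtop_2$, and it reads $\frac{d}{dt}f_t=\pm\partial g_t$. Integrating over $[0,1]$ shows that homotopic solutions differ by a coboundary. Conversely, $f_t=f+t\,\partial g$ and $g_t=\pm g$ define a homotopy from $f$ to $f+\partial g$. The homotopy classes therefore form a torsor over $H^2(K)=H^2(L)$.
\end{proof}

\subsection{Extension of $\Ger_\infty$ morphisms}

\begin{proof}[Proof of Theorem \ref{rigid}(c)]
By part (a), there is a strict quasi-isomorphism $R_\omega\to B_1$ for some $\omega$. It corresponds to a map of dg coalgebras $\Xi_\omega\to\cC(B_1)$, which restricts to a map $\Xi'_\omega\to\cC'(B_1)$. We obtain a commutative square
$$
\begin{array}{ccc}
\Map(\Omega\cC(B_1),B_2)&\longrightarrow&\Map(R_\omega,B_2)\\[2pt]
{\scriptstyle r_1}\big\downarrow&&\big\downarrow{\scriptstyle r_2}\\[2pt]
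\Map'(\Omega'\cC'(B_1),B_2)&\longrightarrow&\Map'(R'_\omega,B_2),
\end{array}
$$
where $\Map'$ is the mapping space of $\Ger_\infty$ algebras. The horizontal maps are weak equivalences by Proposition \ref{resolution}, (H2) and (H3).

The space of extensions of a $\Ger_\infty$ morphism is the fiber of $r_1$ over it. The algebra $\Omega\cC(B_1)$ is obtained from the $\BV_\infty$ algebra induced from $\Omega'\cC'(B_1)$ by attaching the generators with $j\ge1$ in order of size. So $r_1$ is a Kan fibration, by (H1) and (H2). It therefore suffices to show that $r_2$ is a weak equivalence onto the components of the morphisms that commute with $\Delta$ in cohomology. This statement is invariant under quasi-isomorphisms of $B_2$, so by (H3) we may assume that $B_2$ has zero differential. Then $B_2\otimes\cA_k$ lies in degrees $\ge0$ for all $k$.

By \eqref{low}, the monomials of $\Xi$ with $j\ge1$ have degree $\le-1$, with equality only for the $\delta\xi$. A map $\tau\colon\Xi\to B_2\otimes\cA_k$ of degree $0$ is thus the same as a map defined on $\Xi'$. Equation \eqref{MC} on $\Xi_\omega$ is equivalent to \eqref{MC} on $\Xi'_\omega$ together with its value on the elements $\delta\xi$, which is
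\begin{equation}\label{last}
\Delta\tau(\xi)=\tau(\dv\xi).
\end{equation}
Both sides are cocycles of degree $0$ in $B_2\otimes\cA_k$, so they are constant elements of $H^0(B_2)$. Hence \eqref{last} is a condition on the induced morphism of Gerstenhaber algebras $T\to H(B_2)$: it says that this morphism commutes with $\Delta$ on $L$. On $A$ it does so for degree reasons. By the BV relation, \eqref{last} is therefore equivalent to commuting with $\Delta$ on all of $T$. Thus $r_2$ is an isomorphism onto the stated components.
\end{proof}

\appendix

\section{Homotopical algebra}

\subsection{Algebras over $\BV_\infty$ and $\Ger_\infty$}
We use the following standard results for both operads. We denote by $\cA_k$ the algebra of polynomial differential forms on the $k$-simplex.

\begin{itemize}
\item[(H1)] Algebras over a dg operad form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections \cite{Hinich}. A map obtained by freely attaching generators in stages, with the differential of each generator in the previous stage, is a cofibration. Filtering by size shows that the algebras $R_\omega$, $R'_\omega$, $\Omega\cC(B)$ and $\Omega'\cC'(B)$ are cofibrant.

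\item[(H2)] For $R$ cofibrant, $\Map(R,B)=\Hom(R,B\otimes\cA_\bullet)$ is a Kan complex whose components are the homotopy classes of morphisms. It sends cofibrations in the first variable to Kan fibrations. It sends quasi-isomorphisms in the second variable, and quasi-isomorphisms of cofibrant algebras in the first, to weak equivalences \cite{Hinich}.

\item[(H3)] The counit $\Omega\cC(B)\to B$ is a quasi-isomorphism. Moreover, $H(B)$ has a homotopy structure with zero differential, extending the induced operations, together with an $\infty$-quasi-isomorphism to $B$ that is the identity in cohomology. These are the rectification and homotopy transfer theorems \cite{GCTV,LV}. They give strict quasi-isomorphisms $H(B)\leftarrow\Omega\cC(H(B))\to B$.
\end{itemize}

\subsection{Totalization}
For a bicomplex $Y^{r,s}$, with external degree $r$ and internal degree $s$, we set
$$\Tot(Y)^m=\Big\{(y_r)\in\prod_{r\in\mathbb Z}Y^{r,m-r}\ \Big|\ y_r=0\text{ for }r\gg0\Big\}.$$
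If $Y$ is bounded below in $r$, this is the direct sum totalization.

\begin{lemma}\label{Tot}
The functor $\Tot$ sends $\BV_\infty$ algebras in bicomplexes to $\BV_\infty$ algebras. It sends quasi-isomorphisms for the external differential to quasi-isomorphisms.
\end{lemma}
\begin{proof}
In a tensor product of series that are bounded above in $r$, each external degree receives finitely many terms. So $\Tot$ is lax symmetric monoidal, which gives the first claim.

For the second claim we pass to cones, so that we may assume that the external differential of $Y$ is exact. Let $y$ be a cocycle of $\Tot(Y)$ with top component $y_r$. Then $y_r$ is closed for the external differential, so it is the external differential of some $u_{r-1}$. Subtracting the total differential of $u_{r-1}$ from $y$ lowers the external degree of the top component. Iterating, we obtain a primitive $(u_{r-1},u_{r-2},\dots)\in\Tot(Y)$ of $y$.
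\end{proof}

\end{document}
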